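\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\s}[2]{{#1}_{\scriptscriptstyle(#2)}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\Had}{H_{\mathrm{ad}}}
\newcommand{\tHad}{\tilde{H}_{\mathrm{ad}}}
\newcommand{\cotens}{\mathbin{\square}}

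\title{\bf Twisting noncommutative principal bundles\\ through an inner automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aschieri, Bieliavsky, Pagani and Schenkel on twist deformations of noncommutative principal bundles. The twisted product of the structure Hopf algebra $H$ is the original product composed with an inner automorphism of the coalgebra $H\ot H$. Once the canonical map is written in terms of this coalgebra, invariance of the Hopf-Galois property and of principality follows by transport of structure. Compatibility with the relative Hopf module structures is obtained by embedding into a trivial bundle. Cocycles on the structure Hopf algebra and on an external symmetry are treated together.
\end{abstract}

\tableofcontents

\section{Introduction}

In noncommutative geometry a principal bundle is described by a Hopf-Galois extension $B=A^{coH}\subseteq A$, that is, by a comodule algebra whose canonical map $\chi:A\ot_BA\to A\ot H$ is bijective. Many examples arise from classical bundles by twisting. A 2-cocycle $\gamma$ on the structure Hopf algebra $H$ changes the fibers, while a 2-cocycle $\sigma$ on a second Hopf algebra $K$ of symmetries also changes the base.

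The main theorem of Aschieri, Bieliavsky, Pagani and Schenkel \cite[Theorem 3.23]{ABPS}, which contains their Theorems 3.6 and 3.15, makes three assertions about this procedure. The twisted and the original canonical map are related by explicit isomorphisms of relative Hopf modules. One extension is Hopf-Galois exactly when the other is. One is a principal comodule algebra exactly when the other is. We prove all three under the same hypotheses; the statement is Theorem \ref{thm:main} below.

The proof in \cite{ABPS} deals with the two cocycles separately. For $\gamma$ it starts from a formula for a map $\G$ between two deformations of the adjoint comodule, and verifies the required properties by cocycle computations with up to twelve Sweedler indices \cite[Lemmas 3.2, 3.3, 3.11, Theorem 3.4]{ABPS}. For $\sigma$, principality needs a further deformation of maps that are not $K$-colinear \cite[Proposition 3.17]{ABPS}. Parts of the theorem have other proofs. Invariance of the Galois property under $\gamma$ is due to Montgomery and Schneider \cite[Theorem 5.3]{MS}, and Zanchettin \cite{Z} treats principality by deforming strong connections, with the map $\G$ of \cite{ABPS} as an input. The recent extension to nonuniversal calculi \cite{BGRS} also takes the properties of $\G$ from \cite{ABPS}.

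Our starting point is that the computations come from the target $A\ot H$ of the canonical map, which treats the two factors of $A\ot_BA$ differently. We replace $\chi$ by the equivalent map
\[
\kappa:A\ot_BA\longrightarrow A\cotens_H(H\ot H)~,\qquad
a\ot_Ba'\longmapsto \s a0\s{a'}0\ot\s a1\ot\s{a'}1~.
\]
Let $c$ be conjugation by $\gamma$ on the coalgebra $H\ot H$, and let $\Phi$ be the usual action of the cocycles on $A\ot A$. The twisted products of $H$ and $A$ are the old ones composed with $c$ and $\Phi$, and the twisted version $\tilde\kappa$ of $\kappa$ satisfies
\[
\kappa\circ\Phi=(\id\ot c)\circ\tilde\kappa~.
\]
This gives the Galois statement, and the same pair $(\Phi,c)$ transports principality. The module and comodule properties of the resulting comparison map are automatic for a trivial bundle, and every $A$ embeds in one. The map $\G$ comes out as the case $A=\bbK$. The cocycle identity is used only for the standard facts that define the twisted objects.

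Several ingredients are known. Viewing a twist as a conjugation is Drinfeld's definition \cite{Dri}. The map $\kappa$ is the case $V=W=H$ of the map $(A\cotens_HV)\ot_B(A\cotens_HW)\to A\cotens_H(V\ot W)$ in the work of Ulbrich \cite{U} and Schauenburg \cite{Sch}. Lemma \ref{lem:section} is a form of the correspondence between equivariant projectivity and strong connections \cite{DGH,BH,SS}. We prove the statements about $\kappa$ and about sections that we need. Our contribution is their combination with the automorphism $c$, together with the reduction to trivial bundles.

\medskip
The paper is organized as follows. In \S\ref{sec:back} we set up the objects that occur in the theorem. The proof occupies \S\ref{sec:twist}: the Galois property is treated in \S\ref{sec:can}, the relative Hopf module structures in \S\ref{sec:mod} and principality in \S\ref{sec:princ}. In \S\ref{sec:comb} the results are collected in the form given in \cite{ABPS}.

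\section{Background}\label{sec:back}

\paragraph{Notation:}
Linear maps and tensor products are over a commutative ring $\bbK$, and no flatness is assumed. We use Sweedler notation and write $*$ for convolution. Throughout, $H$ and $K$ are Hopf algebras, and $S$ is the antipode of $H$. A \emph{bicomodule} has a left $K$-coaction $v\mapsto\s v{-1}\ot\s v0$ and a right $H$-coaction $\delta(v)=\s v0\ot\s v1$ that commute. Tensor products of bicomodules carry the diagonal coactions.

We denote by $C=H\ot H$ the tensor product coalgebra, so that the product $\mu:C\to H$ is a coalgebra map. The tensor product of two bicomodules is also a right $C$-comodule, with coaction
\begin{equation}\label{D}
D(v\ot w)=\s v0\ot\s w0\ot(\s v1\ot\s w1)~.
\end{equation}
We abbreviate this as $D(z)=z_{[0]}\ot z_{[1]}$. The diagonal $H$-coaction is $(\id\ot\mu)D$.

\subsection{Hopf-Galois extensions}\label{sec:HG}

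Let $A$ be a bicomodule algebra with product $m$. As in \cite{ABPS}, we assume that $B=A^{coH}=\{b\in A\mid\delta(b)=b\ot1\}$ is a $K$-subcomodule. Let $\M(A)={}^K_A\M_A^H$ be the category of \emph{relative Hopf modules}. Its objects are bicomodules with an $A$-bimodule structure whose actions are bicomodule maps, and its morphisms preserve both actions and both coactions. We need two objects.

The first is $A\ot_BA$, the cokernel of
\[
d=m\ot\id-\id\ot m:A\ot B\ot A\longrightarrow A\ot A~.
\]
The outer actions, the diagonal coactions and, since $B$ is coinvariant, the coaction $D$ all descend along the projection $q:A\ot A\to A\ot_BA$.

The second is $A\ot\Had$. Here $\Had$ is $H$ with the trivial $K$-coaction and the adjoint coaction $h\mapsto\s h2\ot S(\s h1)\s h3$, and the actions are
\begin{equation}\label{actions}
a'(a\ot h)=a'a\ot h~,\qquad (a\ot h)a'=a\s{a'}0\ot h\s{a'}1~.
\end{equation}
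(The right action is $H$-colinear by the cancellation of $\s{a'}1S(\s{a'}2)$.)

The \emph{canonical map}
\[
\chi:A\ot_BA\longrightarrow A\ot\Had~,\qquad a\ot_Ba'\longmapsto a\s{a'}0\ot\s{a'}1
\]
is $A$-bilinear and $K$-colinear by inspection. It also satisfies
\begin{equation}\label{chiD}
(\chi\ot\id)D=D'\chi~,\qquad\text{where}\quad D'(a\ot h)=\s a0\ot\s h2\ot\big(\s a1S(\s h1)\ot\s h3\big)~,
\end{equation}
since both sides send $a\ot_Ba'$ to $\s a0\s{a'}0\ot\s{a'}1\ot(\s a1\ot\s{a'}2)$. Applying $\mu$ shows that $\chi$ is $H$-colinear, so $\chi$ is a morphism in $\M(A)$.

\begin{defi}\label{def:principal}
The extension $B\subseteq A$ is {\bf $H$-Hopf-Galois} if $\chi$ is bijective. It is {\bf equivariantly projective} if $m:B\ot A\to A$ has a left $B$-linear, right $H$-colinear section. We call $A$ a {\bf principal $H$-comodule algebra} if both conditions hold, $\bbK$ is a field and $S$ is bijective.
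\end{defi}

\subsection{Deformations by 2-cocycles}\label{sec:cocycles}

A \emph{2-cocycle} on $H$ is a linear form $\gamma:C\to\bbK$ with a convolution inverse $\bar\gamma$, such that $\gamma(h\ot1)=\varepsilon(h)=\gamma(1\ot h)$ and
\begin{equation}\label{cocycle}
\gamma(\s g1\ot\s h1)\,\gamma(\s g2\s h2\ot k)=\gamma(\s h1\ot\s k1)\,\gamma(g\ot\s h2\s k2)~.
\end{equation}
We quote one result, which is needed already to state the theorem \cite[Theorem 1.6]{Doi}, \cite[\S10.2.3]{KS}. The coalgebra $H$, with its old unit and the product $\tilde\mu=\gamma*\mu*\bar\gamma$, is a Hopf algebra $\tH=H_\gamma$. Its antipode is $\tilde S=u*S*\bar u$, where the forms
\[
u(h)=\gamma\big(\s h1\ot S(\s h2)\big)~,\qquad \bar u(h)=\bar\gamma\big(S(\s h1)\ot\s h2\big)
\]
are convolution inverse to each other.

Fix 2-cocycles $\gamma$ on $H$ and $\sigma$ on $K$. As the coalgebras are unchanged, a bicomodule $V$ is also a $(K_\sigma,H_\gamma)$-bicomodule, which we call $\T V$. The functor $\T$ is the identity on maps. On $V\ot W$ we have two commuting bijections
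\[
\varphi(z)=z_{[0]}\,\bar\gamma(z_{[1]})~,\qquad
\varphi^\ell(v\ot w)=\sigma(\s v{-1}\ot\s w{-1})\,\s v0\ot\s w0~,
\]
and we put
\[
\Phi_{V,W}=\varphi^\ell\varphi:\T V\ot\T W\longrightarrow\T(V\ot W)~.
\]
These maps are the usual monoidal structure of $\T$. Indeed, they are natural, and they are identities when one factor is $\bbK$. They are colinear because $\bar\gamma*\tilde\mu=\mu*\bar\gamma$, and similarly for $K$. Finally,
\begin{equation}\label{coherence}
\Phi_{U\ot V,W}(\Phi_{U,V}\ot\id)=\Phi_{U,V\ot W}(\id\ot\Phi_{V,W})=:\Phi_{U,V,W}
\end{equation}
is \eqref{cocycle} for $\sigma$, together with the convolution inverse of \eqref{cocycle} for $\gamma$.

Products and actions are twisted by composing them with these maps. Thus $\tA={}_\sigma A_\gamma$ is $\T A$ with the product
\[
\tilde m=m\,\Phi~,\qquad\Phi:=\Phi_{A,A}~,
\]
and $\T$ becomes a functor $\M(A)\to\M(\tA)$. The coinvariant subalgebra of $\tA$ is $\tB=\T B$. Everything in \S\ref{sec:HG} applies to $\tA$ and $\tH$, and a tilde will mark the resulting maps, such as $\tilde\chi$. The coalgebra $C$ and the coaction $D$ on $A\ot A$ are the same before and after twisting.

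\begin{lem}\label{lem:Phi}
The map $\Phi$ induces an isomorphism $\Phi:\tA\ot_{\tB}\tA\to\T(A\ot_BA)$ in $\M(\tA)$.
\end{lem}
\begin{proof}
Naturality and \eqref{coherence} give
\[
\Phi(\tilde m\ot\id)=(m\ot\id)\Phi_{A,A,A}~,\qquad\Phi(\id\ot\tilde m)=(\id\ot m)\Phi_{A,A,A}~.
\]
These equations say that $\Phi:\tA\ot\tA\to\T(A\ot A)$ is left and right $\tA$-linear. With $B$ as the middle factor they give $\Phi\tilde d=d\,\Phi_{A,B,A}$, so $\Phi$ maps the image of $\tilde d$ onto that of $d$.
\end{proof}

\section{Twisting of Hopf-Galois extensions}\label{sec:twist}

We now compare $B\subseteq A$ with $\tB\subseteq\tA$. Both cocycles are present throughout, and either of them may be trivial.

\subsection{Deformation of the canonical map}\label{sec:can}

Make $C$ a left $H$-comodule by $\lambda=(\mu\ot\id)\Delta_C$, and form the cotensor product
\[
A\cotens_HC=\{\xi\in A\ot C\mid(\delta\ot\id)\xi=(\id\ot\lambda)\xi\}~.
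\]
Put $\kappa=(m\ot\id)D:A\ot_BA\to A\ot C$. The first lemma does not involve the cocycles.

\begin{lem}\label{lem:kappa}
The map
\[
j:A\ot H\longrightarrow A\cotens_HC~,\qquad a\ot h\longmapsto\s a0\ot\s a1S(\s h1)\ot\s h2
\]
is bijective with inverse $p=\id\ot\varepsilon\ot\id$, and $j\chi=\kappa$.
\end{lem}
\begin{proof}
Both $\delta\ot\id$ and $\id\ot\lambda$ send $j(a\ot h)$ to $\s a0\ot\s a1\ot\s a2S(\s h1)\ot\s h2$, so $j$ takes values in $A\cotens_HC$. The identities $pj=\id$ and $j\chi=\kappa$ are the counit and antipode axioms. For $\xi=\sum a\ot g\ot h$ in $A\cotens_HC$, applying $\varepsilon$ to the third factor of the defining equation gives
\[
\textstyle\sum\varepsilon(g)\,\s a0\ot\s a1\ot h=\sum a\ot g\s h1\ot\s h2~.
\]
Hence $jp(\xi)=\sum a\ot g\s h1S(\s h2)\ot\s h3=\xi$.
\end{proof}

\begin{ex}
For a principal $G$-bundle $X\to M$, the map $\kappa$ corresponds to the identification $X\times_G(G\times G)\to X\times_MX$, $[x,g,g']\mapsto(xg,xg')$. In other words, $X\times_MX$ is induced from its diagonal. The next lemma says that twisting replaces the diagonal of $G\times G$ by a conjugate.
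\end{ex}

\begin{lem}\label{lem:c}
The map $c:C\to C$, $c(x)=\gamma(\s x1)\,\s x2\,\bar\gamma(\s x3)$, is a coalgebra automorphism, and
\begin{equation}\label{key}
\tilde\mu=\mu\,c~,\qquad\tilde m=m\,\Phi~,\qquad D\,\Phi=(\Phi\ot c)\,D~.
\end{equation}
\end{lem}
\begin{proof}
The map $c$ is a coalgebra map because $\gamma$ and $\bar\gamma$ are convolution inverses, and exchanging them gives $c^{-1}$. The first two equations are the definitions of $\tilde\mu$ and $\tilde m$. For the third,
\[
(\varphi\ot c)D(z)=z_{[0]}\,\bar\gamma(z_{[1]})\,\gamma(z_{[2]})\ot z_{[3]}\,\bar\gamma(z_{[4]})=z_{[0]}\ot z_{[1]}\,\bar\gamma(z_{[2]})=D\varphi(z)~,
\]
and $\varphi^\ell$ is $C$-colinear because the $K$- and $H$-coactions commute.
\end{proof}

\begin{thm}\label{thm:square}
The map $\Theta_A=p\,(\id\ot c)\,\tilde\jmath:\tA\ot\tHad\to\T(A\ot\Had)$ is bijective, and
\begin{equation}\label{square}
\Theta_A\,\tilde\chi=\chi\,\Phi~.
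\end{equation}
\end{thm}
\begin{proof}
By Lemma \ref{lem:c},
\[
\lambda c=(\mu c\ot c)\Delta_C=(\id\ot c)\tilde\lambda~,\qquad
\kappa\Phi=(m\Phi\ot c)D=(\id\ot c)\tilde\kappa~.
\]
The first equation shows that $\id\ot c$ maps $\tA\cotens_{\tH}C$ bijectively onto $A\cotens_HC$. So $\Theta_A$ is bijective by Lemma \ref{lem:kappa}, applied to $A$ and to $\tA$. The second equation gives $\Theta_A\tilde\chi=p(\id\ot c)\tilde\kappa=p\kappa\Phi=\chi\Phi$.
\end{proof}

Since $\Phi$ is bijective as well, we obtain

\begin{cor}\label{cor:galois}
$B\subseteq A$ is $H$-Hopf-Galois if and only if $\tB\subseteq\tA$ is $\tH$-Hopf-Galois.
\end{cor}

\begin{rem}
For trivial $\sigma$ this corollary is \cite[Theorem 5.3]{MS}, where the two canonical maps are shown to differ by an invertible map (see the account in \cite[Remark 3.8]{ABPS}). In the present proof there is no inverse to find and verify: $\Theta_A$ is $\id\ot c$, read through the identifications of Lemma \ref{lem:kappa}. Only the existence of $\tilde S$ has been used, and not its formula.
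\end{rem}

\subsection{The relative Hopf module structures}\label{sec:mod}

The definition of $\Theta_A$ involves nothing of $A$ except its $H$-coaction. Hence, for every morphism $f:A\to P$ of bicomodule algebras,
\begin{equation}\label{natural}
\Theta_P\,(f\ot\id)=(f\ot\id)\,\Theta_A~.
\end{equation}
We apply this to the coaction of $A$ and then to its unit.

\begin{prop}\label{prop:morphism}
$\Theta_A$ is an isomorphism in $\M(\tA)$.
\end{prop}
\begin{proof}
If $B\subseteq A$ is Hopf-Galois, then $\Theta_A=\chi\Phi\tilde\chi^{-1}$ is a composite of isomorphisms in $\M(\tA)$.

In general, let $P=A\ot H$ be the tensor product algebra, with $K$ coacting on the first factor only and $H$ coacting on the second factor only, by $\Delta$. Then $P^{coH}=A\ot1$ is a $K$-subcomodule. Under $P\ot_AP\cong A\ot H\ot H$ the canonical map of $P$ is $a\ot g\ot h\mapsto a\ot g\s h1\ot\s h2$, with inverse $a\ot g\ot h\mapsto a\ot gS(\s h1)\ot\s h2$. So $P$ is Hopf-Galois and $\Theta_P$ is a morphism.

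The coaction $f=\delta:A\to P$ is a morphism of bicomodule algebras. By \eqref{actions} and the naturality of $\Phi_{V,W}$, on both the source and the target of $\Theta_A$ the map $f\ot\id$ preserves the coactions and turns the actions of $a$ into those of $f(a)$. Since $f$ has the linear left inverse $\id\ot\varepsilon$, the map $f\ot\id$ is injective, and remains so after tensoring with $K$ or $H$. Now compose each of the four identities expressing that $\Theta_A$ is a morphism with this injection. By \eqref{natural} the result follows from the corresponding identity for $\Theta_P$.
\end{proof}

Taking $A=\bbK$ we obtain an isomorphism of $\tH$-comodules
\[
\G:=\Theta_\bbK:\tHad\longrightarrow\T\Had~.
\]
Its inverse is $(\varepsilon\ot\id)\,c^{-1}j$, that is,
\begin{equation}\label{Ginv}
\G^{-1}(h)=(\varepsilon\ot\id)\,c^{-1}\big(S(\s h1)\ot\s h2\big)=\bar u(\s h2)\,\s h3\,\gamma\big(S(\s h1)\ot\s h4\big)~.
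\end{equation}
Cancelling $\gamma*\bar\gamma$ and then $u*\bar u$ shows that \eqref{Ginv} sends $u(\s h1)\,\s h3\,\bar\gamma(S(\s h2)\ot\s h4)$ to $h$. Therefore $\G$ is the map defined by this last expression in \cite[Theorem 3.4]{ABPS}.

We give $\tA\ot\T\Had$ the diagonal coactions and the left action on the first factor. As in \cite[\S3.1.1]{ABPS}, its right action is the one transported from $\tA\ot\tHad$ along $\id\ot\G$. Then $\id\ot\G$ is an isomorphism in $\M(\tA)$.

\begin{thm}\label{thm:diagram}
The diagram
\begin{equation}\label{diagram}
\vcenter{\xymatrix@C=4pc@R=1.6pc{
\tA\ot_{\tB}\tA\ar[r]^-{\tilde\chi}\ar[dd]_-{\Phi}&\tA\ot\tHad\ar[d]^-{\id\ot\G}\\
&\tA\ot\T\Had\ar[d]^-{\Phi_{A,\Had}}\\
\T(A\ot_BA)\ar[r]^-{\chi}&\T(A\ot\Had)
}}
\end{equation}
commutes in $\M(\tA)$, and its vertical arrows are isomorphisms.
\end{thm}
\begin{proof}
Equation \eqref{natural} for the unit $\bbK\to A$ gives $\Theta_A(1\ot h)=1\ot\G(h)$. By left linearity of $\Theta_A$ and the definition of the twisted action,
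\[
\Theta_A(a\ot h)=(m\ot\id)\,\Phi_{A,A\ot\Had}\big(a\ot1\ot\G(h)\big)=\Phi_{A,\Had}\big(a\ot\G(h)\big)~.
\]
So the right column is $\Theta_A$, and the diagram commutes by \eqref{square}. The arrow $\Phi_{A,\Had}=\Theta_A(\id\ot\G)^{-1}$ is an isomorphism by Proposition \ref{prop:morphism}, and $\Phi$ is one by Lemma \ref{lem:Phi}.
\end{proof}

\subsection{Deformation of principal comodule algebras}\label{sec:princ}

In this subsection $\bbK$ is a field. We restate equivariant projectivity in terms of $D$, so that Lemma \ref{lem:c} applies to it.

\begin{lem}\label{lem:section}
A Hopf-Galois extension is equivariantly projective if and only if the projection $q:A\ot A\to A\ot_BA$ has a $C$-colinear section.
\end{lem}
\begin{proof}
Let $s:A\to B\ot A$ be a $B$-linear, $H$-colinear section of $m$. Then $t(a\ot_Ba')=a\,s(a')$, with $a$ multiplying the first factor, is a well-defined section of $q$. It is $C$-colinear because $s$ is colinear and $B$ is coinvariant.

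Conversely, let $t$ be a $C$-colinear section and put $\ell(h)=t\chi^{-1}(1\ot h)$. From $m=(\id\ot\varepsilon)\chi q$ and \eqref{chiD} we get
\[
m\ell(h)=\varepsilon(h)1~,\qquad D\ell(h)=\ell(\s h2)\ot\big(S(\s h1)\ot\s h3\big)~.
\]
The map $s(a)=\s a0\,\ell(\s a1)$ is therefore left $B$-linear, with $ms=\id$ and
\[
Ds(a)=\s a0\,\ell(\s a3)\ot\big(\s a1S(\s a2)\ot\s a4\big)=s(\s a0)\ot(1\ot\s a1)~.
\]
Applying $\varepsilon$ to the second factor of $C$ shows that $s(a)\in B\ot A$. Applying it to the first factor shows that $s$ is $H$-colinear.
\end{proof}

\begin{cor}\label{cor:principal}
$A$ is a principal $H$-comodule algebra if and only if $\tA$ is a principal $\tH$-comodule algebra.
\end{cor}
\begin{proof}
We have $q\Phi=\Phi\tilde q$, and $D\Phi=(\Phi\ot c)D$ holds on $A\ot A$ and hence on the quotients. So $t\mapsto\Phi^{-1}t\,\Phi$ is a bijection between the $C$-colinear sections of $q$ and those of $\tilde q$. Moreover $\tilde S$ is $S$ composed with the bijection $h\mapsto u(\s h1)\s h2\bar u(\s h3)$, so it is bijective exactly when $S$ is. Now apply Corollary \ref{cor:galois} and Lemma \ref{lem:section}.
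\end{proof}

\begin{rem}
The map $\ell$ is a strong connection, and the section $\Phi^{-1}t\,\Phi$ gives $\tilde\ell=\Phi^{-1}\ell\,\G$. This is the deformed connection of \cite[\S1]{Z}, where its axioms are verified by computation for each cocycle. Corollary \ref{cor:principal} could also be deduced from Corollary \ref{cor:galois} by the structure theorems of \cite{Schn,SS}, which characterize principality through injectivity of the comodule $A$. The proof above does not need them.
\end{rem}

\subsection{Combination of deformations}\label{sec:comb}

In \cite{ABPS} the twists are performed one after the other. Write $\Gamma$ for the functor $\T$ when $\sigma$ is trivial and $\Sigma$ for it when $\gamma$ is trivial, so that $\T=\Sigma\Gamma=\Gamma\Sigma$. The partially twisted algebras are $A_\gamma$ and ${}_\sigma A$, with canonical maps $\chi_\gamma$ and ${}_\sigma\chi$.

\begin{thm}[{\cite[Theorem 3.23]{ABPS}}]\label{thm:main}
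Let $A$ be a $(K,H)$-bicomodule algebra such that $B=A^{coH}$ is a $K$-subcomodule, and let $\sigma$ and $\gamma$ be 2-cocycles on $K$ and $H$. The diagrams
\[
\xymatrix@C=1.6pc@R=1.6pc{
\tA\ot_{\tB}\tA\ar[r]^-{\tilde\chi}\ar[d]_-{\varphi^\ell}&\tA\ot\tHad\ar[d]^-{\varphi^\ell}\\
\Sigma(A_\gamma\ot_BA_\gamma)\ar[r]^-{\chi_\gamma}\ar[dd]_-{\varphi}&\Sigma(A_\gamma\ot\tHad)\ar[d]^-{\id\ot\G}\\
&\Sigma(A_\gamma\ot\Gamma\Had)\ar[d]^-{\varphi}\\
\T(A\ot_BA)\ar[r]^-{\chi}&\T(A\ot\Had)
}
\qquad
\xymatrix@C=1.6pc@R=1.6pc{
\tA\ot_{\tB}\tA\ar[r]^-{\tilde\chi}\ar[dd]_-{\varphi}&\tA\ot\tHad\ar[d]^-{\id\ot\G}\\
&\tA\ot\Gamma\Had\ar[d]^-{\varphi}\\
\Gamma({}_\sigma A\ot_{{}_\sigma B}{}_\sigma A)\ar[r]^-{{}_\sigma\chi}\ar[d]_-{\varphi^\ell}&\Gamma({}_\sigma A\ot\Had)\ar[d]^-{\varphi^\ell}\\
\T(A\ot_BA)\ar[r]^-{\chi}&\T(A\ot\Had)
}
\]
commute in $\M(\tA)$ and have the same outer rectangle. Furthermore:
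\begin{enumerate}
\item[(i)] $B\subseteq A$ is $H$-Hopf-Galois if and only if ${}_\sigma B\subseteq{}_\sigma A_\gamma$ is $H_\gamma$-Hopf-Galois;
\item[(ii)] $A$ is a principal $H$-comodule algebra if and only if ${}_\sigma A_\gamma$ is a principal $H_\gamma$-comodule algebra.
\end{enumerate}
\end{thm}
\begin{proof}
The upper cells are instances of \eqref{diagram}, for $A_\gamma$ with $\sigma$ alone (where $c$ and $\G$ are identities) and for ${}_\sigma A$ with $\gamma$ alone. The lower cells are the images under $\Sigma$ and $\Gamma$ of \eqref{diagram} for $A$, with $\gamma$ alone and with $\sigma$ alone respectively. Both left columns compose to $\Phi$. In the right columns $\varphi^\ell$ is the identity, because $K$ coacts trivially on the second factor, so both compose to $\Theta_A$. Statements (i) and (ii) are Corollaries \ref{cor:galois} and \ref{cor:principal}.
\end{proof}

\begin{rem}
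The antipode of $K$ was never used, so the theorem holds when $K$ is only a bialgebra. For trivial $\sigma$, the algebra $B$, its left action on $A$ and the coaction on $A$ are all unchanged. The normal basis property, and with it cleftness, is then preserved as well, as in \cite[Corollary 3.7]{ABPS}.
\end{rem}

\end{document}
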